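\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}

\newcommand{\N}{\mathbb N}
\newcommand{\A}{\mathbb A}
\newcommand{\Q}{\mathbb Q}
\newcommand{\bP}{\mathbb P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cK}{\mathcal K}
\newcommand{\cU}{\mathcal U}
\newcommand{\cG}{\mathcal G}
\newcommand{\sM}{\mathsf M}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fu}{\mathfrak u}
\newcommand{\roth}{[\N]^{\infty}}
\newcommand{\sub}{\subseteq}
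\newcommand{\rest}{\mathord{\restriction}}
\newcommand{\cat}{^{\frown}}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\cof}{cof}
\newcommand{\addM}{\operatorname{add}(\mathrm{Menger})}

\title[Products of Menger spaces]{Products of Menger spaces:\\ beyond concentrated sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Szewczak and Tsaban proved that if $\fd\le\fr$, then there are two Menger sets of reals whose product is not Menger. We give a new sufficient condition for this conclusion and prove that, unlike all earlier ones, it is consistent with $\fu<\fg$. The resulting sets are Menger in all finite powers, and their product maps continuously onto the Baire space. This answers a question of Zdomskyy and two problems of Szewczak, Tsaban, and Zdomskyy. The main tool is a recurrence property of P-points that is preserved in the iteration of a suitable tree forcing.
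\end{abstract}

\maketitle

\section{Introduction}

A topological space is \emph{Menger} if, whenever $\cU_0,\cU_1,\dots$ are open covers of it, one can select finitely many members from each cover so that the selected sets together cover the space. This property holds for $\sigma$-compact spaces, passes to closed subspaces and continuous images, and fails for the Baire space. We consider \emph{real sets}, that is, spaces homeomorphic to subsets of the real line. Menger's property is \emph{productive} if the product of any two Menger real sets is Menger. For the cardinal characteristics mentioned below, see Blass~\cite{Blass}.

Productivity was refuted from the Continuum Hypothesis~\cite{JMSS}, from $\cov(\mathcal M)=\cof(\mathcal M)$~\cite{SchT}, and from $\fb=\fd$~\cite{RZ}. The main theorem of Szewczak and Tsaban~\cite[Theorems~3.2 and~3.3]{ST} refutes it from the weaker hypothesis $\fd\le\fr$, using $\fd$-concentrated sets. Szewczak, Tsaban, and Zdomskyy showed that if, in addition, $\fd$ is regular, then both factors can be made Menger in all finite powers~\cite[Theorem~2.5]{SZT}. They also refuted productivity from $\addM<\fd$~\cite[Theorem~2.14]{SZT}, where $\addM$ is the least number of Menger real sets with a non-Menger union. In the Blass--Shelah model of $\fu<\fd$ they found a Menger set without the Scheepers property, which again refutes productivity. Some hypothesis is needed: Zdomskyy proved that Menger's property is productive in the Miller model~\cite{Z18}.

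All of these counterexamples are blocked by the inequality $\fu<\fg$, also known as semifilter trichotomy, which holds in the Miller model. This inequality implies that
\[
\fr<\addM=\fd=\fc
\]
and that every Menger real set is Scheepers~\cite{Blass,Z05}. It also implies that the product of a $\fd$-concentrated real set and a Menger real set is Menger~\cite[Theorem~4.7]{MTZ}. Zdomskyy asked whether $\fu<\fg$ implies that Menger's property is productive~\cite[Question~1.2]{Z18}. The question was repeated in~\cite[Problem~4.3]{SZT}, along with the question whether productivity follows from the equivalence of the Menger and Scheepers properties~\cite[Problem~4.2]{SZT}.

We answer both questions in the negative. In Section~\ref{sec:gauge} we associate a covering number $\cov(\cT)$ with each \emph{gauge} $\cT$, a notion of thickness for closed sets. If $\fd=\cov(\cT)=\fc$, then there are two real sets, Menger in all finite powers, whose product is not Menger (Theorem~\ref{thm:sets}). Our main result is that this hypothesis is consistent with $\fu<\fg$ (Theorem~\ref{thm:model}). Adjoining it as an alternative to the earlier hypotheses thus gives a strictly stronger theorem than those known before (Theorem~\ref{thm:main}).

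Most of the work goes into the consistency proof, where an ultrafilter has to survive while $\cov(\cT)$ and $\fg$ are increased. Section~\ref{sec:rec} introduces the ultrafilters suited to this task, Section~\ref{sec:forcing} treats one step of the forcing, and Section~\ref{sec:iter} treats the iteration. We end with an application to function spaces and two open problems.

\section{Gauges and products}\label{sec:gauge}

Let $\N=\{0,1,\dots\}$, and let $\roth$ be the space of infinite subsets of $\N$, a copy of the Baire space. Let $A_0,A_1,\dots$ be nontrivial finite cyclic groups. The compact group $\A:=\prod_kA_k$ is homeomorphic to the Cantor set, so its subspaces are real sets.

\begin{defn}
A \emph{gauge} on $\A$ is an increasing sequence $\cT=(\cT_0,\cT_1,\dots)$ of nonempty families of infinite closed subsets of $\A$, each closed under translations, closed supersets, and intersections of decreasing sequences. A closed set is \emph{thick} if it belongs to some $\cT_j$, and \emph{thin} otherwise. Let $\cov(\cT)$ be the least cardinality of a family of thin sets that covers some thick set.
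\end{defn}

Singletons are thin, and thus $\cov(\cT)\le\fc$.

\begin{exam}
On $\{0,1\}^\N$, the closed sets of measure at least $2^{-j}$ form a gauge. So do the closed sets containing a cylinder determined by the first $j$ coordinates. For both gauges $\cov(\cT)\le\fr$, since the functions that are constant on a given infinite set form a thin set. These gauges are therefore of no use when $\fr<\fd$.
\end{exam}

We extend thickness to closed subsets of the powers $\A^m$. A subset of the one-point space $\A^0$ is \emph{$j$-thick} if it is nonempty. For a closed set $K\sub\A\times\A^m$ with sections $K_x\sub\A^m$, let
\[
K^{[j]}:=\{x\in\A: K_x\text{ is $j$-thick}\}.
\]
The set $K$ is \emph{$j$-thick} if $K^{[j]}\in\cT_j$. It is \emph{thick} if it is $j$-thick for some $j$, and \emph{thin} otherwise. For subsets of $\A$ this agrees with the definition above.

\begin{lem}\label{lem:powers}
\mbox{}
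\begin{enumerate}
\item The family of $j$-thick subsets of $\A^m$ increases with $j$, and is closed under closed supersets and intersections of decreasing sequences.
\item For a closed set $K\sub\A^{m+1}$, the sets $K^{[j]}$ are closed. If $K$ is thin, then they are thin.
\end{enumerate}
\end{lem}
\begin{proof}
Assertion (1) is clear for $m=0$. Assume it for $m$, and let $K\sub\A^{m+1}$ be closed. Suppose that points $x_i\in K^{[j]}$ converge to $x$. The sets $\overline{\bigcup_{i\ge l}K_{x_i}}$ are $j$-thick and decreasing, and their intersection is contained in $K_x$. Thus $x\in K^{[j]}$, and $K^{[j]}$ is closed.

By (1) for $m$, the operation $K\mapsto K^{[j]}$ is monotone in $K$ and in $j$, and commutes with decreasing intersections. This gives (1) for $m+1$. Finally, if $K^{[j]}\in\cT_i$, then $K$ is $\max\{i,j\}$-thick.
\end{proof}

The following construction is modeled on the constructions of Luzin sets with a non-Menger product~\cite{JMSS,SchT}.

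\begin{thm}\label{thm:sets}
Let $\cT$ be a gauge on $\A$, and assume that $\fd=\cov(\cT)=\fc$. There are sets $X,Y\sub\A$, Menger in all finite powers, such that $X\times Y$ maps continuously onto $\roth$. In particular, $X\times Y$ is not Menger.
\end{thm}
\begin{proof}
Fix a large regular cardinal $\theta$. By \emph{definable from $Z$} we mean definable in $H(\theta)$ from $\A$, $\cT$, and finitely many members of $Z$. A point of $\A$ is \emph{generic} over $Z$ if it lies in no thin set definable from $Z$. If $|Z|<\fc$, then every thick subset of $\A$ has a point generic over $Z$.

Enumerate, with repetitions allowed and with indices $\alpha<\fc$, all thick subsets $K_\alpha$ of positive finite powers of $\A$, all sets $a_\alpha\in\roth$, and all double sequences $\bar F_\alpha$ of closed subsets of a finite power of $\A$. We build $X$ and $Y$ in $\fc$ stages. During stage $\alpha$, the \emph{record} consists of the enumerated objects with indices at most $\alpha$ and of all objects chosen so far. Its cardinality is smaller than $\fc$. Stage $\alpha$ has three steps.
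\begin{enumerate}
\item[(a)] Using $\fd=\fc$, choose $f_\alpha\in\N^\N$ such that each $g\in\N^\N$ definable from the record satisfies $g(n)\le f_\alpha(n)$ for infinitely many $n$.
\item[(b)] Choose a tuple in $K_\alpha$ one entry at a time, each entry generic over the current record, and put the entries into $X$. To do this, fix $j$ such that $K_\alpha$ is $j$-thick, take a generic point $x\in K_\alpha^{[j]}$, and continue with the section at $x$. Then do the same for $Y$.
\item[(c)] Let $e\in\A$ be the characteristic function of $a_\alpha$. Choose $x$ generic over the record, and put $x$ into $X$ and $x+e$ into $Y$. By translation invariance, $x+e$ is generic over the same record.
\end{enumerate}

Let $\Delta(x,y):=\{k:x(k)\ne y(k)\}$. If $x\in X$ and $y\in Y$ were chosen together in step (c), then $\Delta(x,y)=a_\alpha$. Otherwise, one of them is generic over the other, and is thus not a finite modification of it. Hence $\Delta$ maps $X\times Y$ continuously onto $\roth$.

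We show that each power $X^d$ is Menger; the same argument applies to $Y$. Let $\cU_0,\cU_1,\dots$ be countable covers of $X^d$ by open subsets of $\A^d$. Let $F_{n,l}$ be the complement of the union of the first $l$ members of $\cU_n$. Take $\alpha$ with $\bar F_\alpha=(F_{n,l})_{n,l}$, and let $Z$ be the record just before $f_\alpha$ was chosen. It suffices to show that the set
\[
F:=\bigcap_nF_{n,f_\alpha(n)}
\]
is disjoint from $X^d$.

Let $\bar x\in X^d$. List its distinct entries that were chosen after $f_\alpha$ as $z_1,\dots,z_m$, in the order of their choice. Replacing these entries by variables gives a continuous map $\sigma\colon\A^m\to\A^d$, definable from $Z$, with $\sigma[X^m]\sub X^d$ and $\sigma(z_1,\dots,z_m)=\bar x$.

For each $n$, the closed set $\bigcap_l\sigma^{-1}[F_{n,l}]$ is disjoint from $X^m$, and by (b) it is thin. By Lemma~\ref{lem:powers}(1), there is a least number $g(n)$ such that $\sigma^{-1}[F_{n,g(n)}]$ is not $n$-thick. The function $g$ is definable from $Z$. By (a), there are infinitely many $n$ such that the set $D:=\sigma^{-1}[F]$ is not $n$-thick. Thus $D$ is thin.

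The sets $D^{[j]}$ are thin and definable from $Z\cup\{f_\alpha\}$, so $z_1$ avoids them all. In other words, the section $D_{z_1}$ is thin. Repeating this with $z_2,\dots,z_m$, we arrive at a thin subset of $\A^0$, which is empty. Therefore $(z_1,\dots,z_m)\notin D$, and $\bar x\notin F$.
\end{proof}

\section{Recurrent ultrafilters}\label{sec:rec}

From now on, we fix the parameters
\[
L_0:=2,\qquad N_k:=L_k^{k+1},\qquad L_{k+1}:=2^{N_k^k+2}L_k^3,\qquad A_k:=\mathbb Z/N_k\mathbb Z.
\]
Then $L_k\ge2^{k+1}$. The \emph{density} of a subset of a finite set is its relative size. Ultrafilters are nonprincipal ultrafilters on $\N$.

The averaging arguments of this section are of the kind behind the density theorem of Todor\v{c}evi\'c and Tyros for products of finite sets~\cite{TT}; see also the partition theorems in~\cite{DLT,ShZ}. We need a formulation that persists in forcing extensions with unbounded reals.

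For natural numbers $d\le r$, let $\Gamma_{d,r}:=\bigoplus_{k\ge r}A_k^d$. A \emph{$(d,r)$-system} is a set $\Omega$ with an action of $\Gamma_{d,r}$, an invariant algebra of \emph{measurable} sets, and an invariant finitely additive probability measure $\mu$ on this algebra. A \emph{box of height $k\ge r$} is a set
\[
H=\prod_{r\le i<k}H_i\sub\Gamma_{d,r},
\]
where each $H_i\sub A_i^d$ has density at least $2^dL_i^{-4}$. The only box of height $r$ is $\{0\}$. For a measurable set $E$, let
\[
E^H:=\{\omega\in\Omega: h\omega\in E\text{ for all }h\in H\}.
\]
The set $E$ is \emph{large} if $\mu(E^H)>1/L_k$ for some $k$ and some box $H$ of height $k$.

\begin{lem}\label{lem:up}
Suppose that $\mu(E^H)\ge L_k^{-3}$ for a box $H$ of height $k$. Then $E$ is large, and this is witnessed by boxes of all heights greater than $k$. In particular, every set of measure at least $L_r^{-3}$ is large.
\end{lem}
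\begin{proof}
By induction, it suffices to find a witness of height $k+1$. Put $\eta:=L_k^{-3}$ and
\[
R(\omega):=\{h\in A_k^d:h\omega\in E^H\}.
\]
By invariance, the average density of $R(\omega)$ is $\mu(E^H)\ge\eta$. Thus $R(\omega)$ has density at least $\eta/2$ on a set of measure at least $\eta/2$. Since $d\le k$, the function $R$ has at most $2^{N_k^k}$ values. Hence some value $H_k$, of density at least $\eta/2\ge2^dL_k^{-4}$, is taken on a set of measure at least $\eta\,2^{-1-N_k^k}=2/L_{k+1}$. That set is contained in $E^{H\times H_k}$.
\end{proof}

For sets $E_0,E_1,\dots\sub\Omega$ and a finite set $a\sub\N$, write $E_a:=\bigcap_{n\in a}E_n$, with $E_\emptyset:=\Omega$.

\begin{defn}
An ultrafilter $U$ is \emph{recurrent} if the following holds for all $d\le r$. For every $(d,r)$-system and all sets $E_0,E_1,\dots$ of measure at least $L_r^{-3}$, there is $u\in U$ such that $E_a$ is large for all finite $a\sub u$.
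\end{defn}

The instances of this definition form a compact space. Let $\Omega_{d,r}:=\{0,1\}^{\Gamma_{d,r}\times\N}$, with the action $(h\omega)(\gamma,n):=\omega(\gamma+h,n)$, and let $C_n:=\{\omega:\omega(0,n)=1\}$. Let $\sM_{d,r}$ be the set of invariant probability measures $\mu$ on the clopen algebra of $\Omega_{d,r}$ such that $\mu(C_n)\ge L_r^{-3}$ for all $n$. This algebra is countable, so each such measure is a sequence of real numbers. Let
\[
O_a:=\{\mu\in\sM_{d,r}:C_a\text{ is large for }\mu\},
\]
where the indices $d,r$ will be clear from the context. Membership in $O_a$ is witnessed by one strict inequality, and is absolute between models of set theory.

Given any $(d,r)$-system and sets $E_n$ as in the definition, the map $\omega\mapsto(1_{E_n}(\gamma\omega))_{\gamma,n}$ commutes with the action and pulls $C_n$ back to $E_n$. The image measure, the \emph{distribution} of the sets $E_n$, belongs to $\sM_{d,r}$. It lies in $O_a$ exactly when $E_a$ is large. Thus, $U$ is recurrent if and only if for all $d\le r$ and $\mu\in\sM_{d,r}$ there is $u\in U$ with $\mu\in O_a$ for all finite $a\sub u$.

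An ultrafilter $U$ turns a system $\Omega$ into a system $\Omega\times\N$, with the action on the first coordinate. Its measurable sets and its measure are given by
\[
[F_m]_m:=\{(\omega,m):\omega\in F_m\},\qquad \mu^U([F_m]_m):=\lim_{m\to U}\mu(F_m),
\]
where the sets $F_m\sub\Omega$ are measurable. For $\mu\in\sM_{d,r}$, define
\[
\cK(\mu,U):=\bigl\{a\sub\N\text{ finite}: [C_{a\cup\{m\}}]_m\text{ is large for }\mu^U\bigr\}.
\]
The next lemma shows that the task of extending a member of this family is again an instance of recurrence.

\begin{lem}\label{lem:restart}
Let $U$ be an ultrafilter, $\mu\in\sM_{d,r}$, and $\cK:=\cK(\mu,U)$.
\begin{enumerate}
\item The family $\cK$ contains $\emptyset$ and is closed under subsets, and $\mu\in O_a$ for all $a\in\cK$.
\item For each $a\in\cK$ there are $k>r$, $\nu\in\sM_{d,k}$, and $v\in U$ such that $a\cup b\in\cK$ for all finite sets $b\sub v$ with $\nu\in O_b$.
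\end{enumerate}
\end{lem}
\begin{proof}
(1) We have $\emptyset\in\cK$ by Lemma~\ref{lem:up}. The rest follows from monotonicity of measures.

(2) By Lemma~\ref{lem:up}, some box $H$ of height $k>r$ witnesses that $a\in\cK$. Put $F_n:=(C_{a\cup\{n\}})^H$, so that $\lim_{n\to U}\mu(F_n)>1/L_k$. We claim that
\[
v:=\Bigl\{n:\lim_{m\to U}\mu(F_n\cap F_m)\ge L_k^{-3}\Bigr\}\in U.
\]
Otherwise, we can choose $n_0<n_1<\cdots$ outside $v$ with $\mu(F_{n_i})>1/L_k$ and $\mu(F_{n_i}\cap F_{n_j})<L_k^{-3}$ for $i<j$. Indeed, each choice is subject to finitely many requirements, each satisfied on a set in $U$. The Cauchy--Schwarz inequality then gives
\[
l^2L_k^{-2}\le\int\Bigl(\sum_{i<l}1_{F_{n_i}}\Bigr)^2d\mu\le l+l^2L_k^{-3},
\]
which is false for large $l$.

Regard $(\Omega_{d,r}\times\N,\mu^U)$ as a $(d,k)$-system, by restricting the action. Let $E_n:=[F_n\cap F_m]_m$ for $n\in v$, and let $E_n$ be the whole space for $n\notin v$. Let $\nu\in\sM_{d,k}$ be the distribution of these sets. Suppose that $b\sub v$ is finite and nonempty, and that a box $H'\sub\Gamma_{d,k}$ witnesses that $E_b$ is large. Then $H\times H'$ is a box in $\Gamma_{d,r}$ of the same height, and
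\[
(E_b)^{H'}=\bigl([C_{a\cup b\cup\{m\}}]_m\bigr)^{H\times H'}.
\]
Hence $a\cup b\in\cK$.
\end{proof}

An ultrafilter $U$ is a \emph{P-point} if for all $v_0,v_1,\dots\in U$ some member of $U$ is almost contained in every $v_n$. It is \emph{selective} if for all $v_0,v_1,\dots\in U$ there is a set $\{n_0<n_1<\cdots\}\in U$ with $n_{i+1}\in v_{n_i}$ for all $i$. Selective ultrafilters are P-points, and they exist under the Continuum Hypothesis.

\begin{prop}\label{prop:sel}
Every selective ultrafilter is recurrent.
\end{prop}
\begin{proof}
Let $U$ be selective, $\mu\in\sM_{d,r}$, and $\cK:=\cK(\mu,U)$. By Lemma~\ref{lem:up}, every $\nu\in\sM_{d,k}$ belongs to $O_{\{n\}}$ for all $n$. By Lemma~\ref{lem:restart}, for each $a\in\cK$ there is thus $v_a\in U$ with $a\cup\{n\}\in\cK$ for all $n\in v_a$. By selectivity, there is $\{n_0<n_1<\cdots\}\in U$ such that $n_0\in v_\emptyset$, and $n_{i+1}\in v_a$ for all $a\in\cK$ contained in $\{0,\dots,n_i\}$. By induction, $\{n_0,\dots,n_i\}\in\cK$ for all $i$. Apply Lemma~\ref{lem:restart}(1).
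\end{proof}

In a forcing extension, we use the letter $U$ also for the filter generated by $U$. The following lemma reflects Lemma~\ref{lem:restart}(2) to the ground model.

\begin{lem}\label{lem:interp}
Let $\bP$ force that the ultrafilter $U$ generates an ultrafilter. Let $\dot\mu$ be a name for a member of $\sM_{d,r}$, and $\dot\cK$ be a name for $\cK(\dot\mu,U)$. If $p\Vdash a\in\dot\cK$, then there are $p'\le p$, $k>r$, and $v\in U$ with the following property. For each $q\le p'$ there is $\nu_q\in\sM_{d,k}$ in the ground model such that, for every finite $b\sub v$ with $\nu_q\in O_b$, some extension of $q$ forces $a\cup b\in\dot\cK$.
\end{lem}
\begin{proof}
Take $p'\le p$, $k>r$, $v\in U$, and a name $\dot\nu$ such that $p'$ forces $k,\dot\nu,v$ to be as in Lemma~\ref{lem:restart}(2). Given $q\le p'$, choose a decreasing sequence of conditions below $q$ whose $n$th term decides the first $n$ values of $\dot\nu$ up to an error of $2^{-n}$. Let $\nu_q$ be the limit of these approximations. The set $\sM_{d,k}$ is defined by closed conditions, each involving finitely many values, so $\nu_q\in\sM_{d,k}$. If $\nu_q\in O_b$, then some term of the sequence forces the witnessing strict inequality for $\dot\nu$. That term forces $a\cup b\in\dot\cK$.
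\end{proof}

\section{Forcing with thick trees}\label{sec:forcing}

A \emph{string} is an element of $\prod_{k<l}A_k$ for some $l$. A \emph{$j$-tree} is a nonempty set of strings, closed under initial segments, in which each string of length $k$ has exactly $L_k^{\max\{k-j,0\}}$ immediate successors. The set of all strings of length $l$ in a $j$-tree is a \emph{$j$-level} of \emph{height} $l$. For $j'\ge j$, every $j$-tree contains a $j'$-tree through any prescribed one of its strings of length at most $j'$.

From now on, $\cT_j$ is the family of closed subsets of $\A$ that contain all branches of some $j$-tree. By K\"onig's Lemma, a closed set $K$ is in $\cT_j$ if and only if $\{x\rest l:x\in K\}$ contains a $j$-level for infinitely many $l$, or equivalently for all $l$. It follows that $\cT$ is a gauge, and that thinness is absolute.

A set of strings is \emph{$j$-positive} if it contains $j$-levels of arbitrarily large heights. It is \emph{positive} if it is $j$-positive for some $j$. Recurrence in dimension $d+1$ lets us handle a positive set of $d$-dimensional instances at once.

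\begin{lem}\label{lem:fubini}
Let $U$ be a recurrent ultrafilter and $B$ be a positive set.
\begin{enumerate}
\item Let $d<r$, and let $\mu_s\in\sM_{d,r}$ for $s\in B$. There are $u\in U$ and $j$ such that $\{s\in B:\mu_s\in O_a\}$ is $j$-positive for all finite $a\sub u$.
\item Let $e_s\in\{0,1\}^\N$ for $s\in B$. There are $u\in U$, $j$, and $i\in\{0,1\}$ such that $\{s\in B:e_s\rest a\equiv i\}$ is $j$-positive for all finite $a\sub u$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $d<r$, and for the moment let $\mu_s$, $s\in B$, be arbitrary invariant probability measures on the clopen algebra of $\Omega_{d,r}$. We extend them to Borel measures. Take $j_0$-levels $B_0,B_1,\dots\sub B$ of heights $l_0<l_1<\cdots$, and put $j:=\max\{j_0+4,r\}$.

Fix $m$ and a $j_0$-tree with level $B_m$. For each string $s$ of length $k$ in this tree, the number of its immediate successors divides $N_k$. Fix a map $\varphi_s$ from $A_k$ onto these successors, with fibers of equal size. For $y\in\A$, let $s_0$ be the empty string, $s_{k+1}:=\varphi_{s_k}(y(k))$, and $\pi_m(y):=s_{l_m}\in B_m$. The maps $\varphi_s$ do not decrease density. Therefore:
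\begin{itemize}
\item[$(\dagger)$] If the sets $Y_k\sub A_k$ are nonempty, and have density at least $L_k^{-4}$ for $r\le k<l_m$, then $\pi_m[\prod_kY_k]$ contains a $j$-level of height $l_m$.
\end{itemize}

Let $\Omega:=\A\times(\Omega_{d,r})^B$, and let $\mu$ be the product of the Haar measure and the measures $\mu_s$. The group $\Gamma_{d+1,r}=\Gamma_{1,r}\times\Gamma_{d,r}$ acts by
\[
(h,h')\bigl(y,(\omega_s)_s\bigr):=\bigl(y+h,(h'\omega_s)_s\bigr),
\]
making $\Omega$ a $(d+1,r)$-system. Define
\[
E^m_n:=\{(y,\omega)\in\Omega:\omega_{\pi_m(y)}\in C_n\},\qquad E_n:=[E^m_n]_m\sub\Omega\times\N.
\]

\begin{claim}
If $E_a$ is large for $\mu^U$, then $\{s\in B:C_a\text{ is large for }\mu_s\}$ is $j$-positive.
\end{claim}
\begin{proof}
The set $E^m_a$ is large for infinitely many $m$. Fix such a number $m$. By Lemma~\ref{lem:up}, there is a box $H=\prod_{r\le i<k}H_i$ with $k\ge l_m$ and $\mu((E^m_a)^H)>1/L_k$. By Fubini's Theorem, there is $y\in\A$ such that the set
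\[
R:=\{\omega:(y,\omega)\in(E^m_a)^H\}
\]
has measure greater than $1/L_k$.

Let $H'_i$ be the set of elements of $A_i$ over which the section of $H_i\sub A_i\times A_i^d$ has density at least $2^dL_i^{-4}$. Since $H_i$ has density at least $2^{d+1}L_i^{-4}$, the density of $H'_i$ is at least $2^dL_i^{-4}\ge L_i^{-4}$. Put $H':=\prod_{r\le i<k}H'_i$.

Let $h\in H'$ and $s:=\pi_m(y+h)$. The section $J$ of $H$ over $h$ is a box of height $k$ in $\Gamma_{d,r}$, and $\omega_s\in(C_a)^J$ for all $\omega\in R$. Hence $\mu_s((C_a)^J)>1/L_k$. Thus $C_a$ is large for $\mu_s$ whenever $s\in\pi_m[y+H']$. By $(\dagger)$, the latter set contains a $j$-level of height $l_m$.
\end{proof}

(1) We have $\mu(E^m_n)\ge L_r^{-3}$ for all $m$ and $n$. Apply recurrence to the sets $E_n$, and then the claim.

(2) Take $d=0$ and $r=1$, so that $\Omega_{d,r}=\{0,1\}^\N$ with the trivial action. Let $\mu_s$ be the point mass at $e_s$. Then $C_a$ is large for $\mu_s$ only if $e_s\rest a\equiv1$. Replacing every $e_s$ by $1-e_s$ changes $\mu^U(E_n)$ to $1-\mu^U(E_n)$. We may thus assume that $v:=\{n:\mu^U(E_n)\ge1/2\}\in U$. Apply recurrence with $E_n$ replaced by the whole space for $n\notin v$, intersect the resulting set with $v$, and use the claim.
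\end{proof}

Our forcing is a variant of Miller forcing with positive splitting. Forcings of this type, and their connection with ideals of closed sets, were studied by Sabok and Zapletal~\cite{SaZ}.

\begin{defn}
A \emph{chain} is a finite sequence of strings, each properly extending the preceding one. Let $T$ be a nonempty set of chains, closed under initial segments. A chain $t\in T$ \emph{splits} in $T$ if its set of \emph{successors}, $\{s:t\cat s\in T\}$, is positive. The forcing $\Q$ consists of all such sets $T$ in which every chain extends to a splitting one, ordered by inclusion. For $t\in T$, let $T[t]$ be the condition consisting of the members of $T$ comparable with $t$.
\end{defn}

A generic filter determines an infinite increasing sequence of strings. Let $\dot x$ name their union, a point of $\A$, and let $\dot z$ name the set of their lengths.

We use fusion in the following form. A \emph{scheme} below $T$ is a set of chains $\Sigma=\bigcup_n\Sigma_n$, together with conditions $S_t\le T$ such that $t\in S_t$ for $t\in\Sigma$, subject to these requirements:
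\begin{itemize}
\item $\Sigma_0$ consists of one chain, the \emph{root}.
\item Each $t\in\Sigma_n$ has a positive set $B_t$ and, for each $s\in B_t$, one \emph{child} $t'\supseteq t\cat s$, with $S_{t'}\le S_t$. The set $\Sigma_{n+1}$ consists of these children.
\end{itemize}
The \emph{fusion} of the scheme is the set $S$ of initial segments of members of $\Sigma$. It is a condition below $T$. The members of $\Sigma_n$ are pairwise incomparable, so $S[t]\le S_t$ for $t\in\Sigma$. Every branch of $S$ meets every $\Sigma_n$, so the conditions $S[t]$, $t\in\Sigma_n$, are predense below $S$. Thus $S$ forces that, for each $n$, some $S_t$ with $t\in\Sigma_n$ is in the generic filter.

A family $\cG\sub\roth$ is \emph{groupwise dense} if it is closed under infinite almost subsets and, for every partition of $\N$ into finite intervals, contains a union of infinitely many of them. The cardinal $\fg$ is the least number of such families with empty intersection. Item (3) below follows Blass's argument for Miller forcing~\cite{Blass89}.

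\begin{lem}\label{lem:basic}
\mbox{}
\begin{enumerate}
\item The forcing $\Q$ is proper.
\item The point $\dot x$ is forced to avoid all thin sets coded in the ground model. For each $j$-tree $P$, the set $T_P$ of all chains with entries in $P$ is a condition forcing that $\dot x$ is a branch of $P$.
\item The set $\dot z$ is forced to be almost contained in a member of each groupwise dense family of the ground model.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $M$ be a countable elementary submodel of a large $H(\theta)$ with $T\in M$. List the dense subsets of $\Q$ in $M$ as $D_0,D_1,\dots$. Build a scheme below $T$ such that for $t\in\Sigma_n$ we have $S_t\in D_n\cap M$, the chain $t$ splits in $S_t$, and $B_t$ is its set of successors there. To obtain the child for $s\in B_t$, extend $S_t[t\cat s]$ into $D_{n+1}\cap M$ and take a splitting chain. The fusion is $M$-generic.

(2) Let $K$ be thin, and let $t$ split in $T$. The set of initial segments of points of $K$ is not positive, so it omits some successor $s$ of $t$. Then $T[t\cat s]$ forces $\dot x\notin K$. For the second assertion, note that the proper extensions in $P$ of a string $s\in P$ form a $\max\{j,|s|\}$-positive set.

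(3) Let $T\in\Q$, and let $\cG$ be groupwise dense. For each splitting $t\in T$, fix $j_t$ such that its set of successors is $j_t$-positive. Only finitely many chains have all entries shorter than a given number. We can thus choose $0=n_0<n_1<\cdots$ as follows. Each splitting $t$ with entries shorter than $n_i$ has a $j_t$-level $B_{t,i}$ of successors, of height at least $n_i$, such that for each $s\in B_{t,i}$ the chain $t\cat s$ extends to a splitting chain with entries shorter than $n_{i+1}$.

Take an infinite set $I$ with $c:=\bigcup_{i\in I}[n_i,n_{i+1})\in\cG$. Build a scheme with a splitting root and with all $S_t$ equal to $T$. Let $B_t$ be the union of those sets $B_{t,i}$, $i\in I$, that are defined, and let the children be the splitting extensions chosen above. The fusion forces that $\dot z\setminus c$ is finite.
\end{proof}

We turn to preservation. In the \emph{P-point game} for $U$, in round $n$ player I chooses $v_n\in U$ and player II chooses a finite set $b_n\sub v_n$. Player II wins if $\bigcup_nb_n\in U$. By a theorem of Galvin and Shelah, if $U$ is a P-point then player I has no winning strategy~\cite[\S4.4]{BJ}.

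Let $\dot\cK$ be a $\Q$-name for a family of finite subsets of $\N$ that contains $\emptyset$ and is closed under subsets. A condition $S$ is \emph{ready} for a finite set $a$ if there are $t\in S$, $u\in U$, and $j$ such that, for every finite $b\sub u$, the set
\[
\{s: t\cat s\in S\text{ and some extension of }S[t\cat s]\text{ forces }a\cup b\in\dot\cK\}
\]
is $j$-positive. Readiness passes to weaker conditions.

\begin{lem}\label{lem:glue}
Let $U$ be a P-point and $T\in\Q$. Suppose that every $S\le T$ is ready for every set $a$ with $S\Vdash a\in\dot\cK$. Then there are $S\le T$ and $u\in U$ such that $S$ forces all finite subsets of $u$ to belong to $\dot\cK$.
\end{lem}
\begin{proof}
We describe a strategy for player I that builds a scheme on the side. Each chain $t$ in the scheme comes with a finite set $a_t$ such that $S_t\Vdash a_t\in\dot\cK$, and with $u_t,j_t$ such that $t,u_t,j_t$ witness that $S_t$ is ready for $a_t$. For the root, take $S_t:=T$ and $a_t:=\emptyset$.

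Before round $n$, finitely many chains $t$ have been chosen. Player I plays the intersection of their sets $u_t$. Let $b_n$ be the answer, and put $c_n:=b_0\cup\dots\cup b_n$. For each of these chains, we have $a_t\sub c_n$ and $c_n\setminus a_t\sub u_t$. By readiness, there is a $j_t$-level, higher than those used for $t$ so far, such that for each string $s$ in it some $S'\le S_t[t\cat s]$ forces $c_n\in\dot\cK$. Add this level to $B_t$. For each of its strings $s$, take such a condition $S'$ and witnesses $t',u_{t'},j_{t'}$ for its readiness for $c_n$. The chain $t'$ splits in $S'$, and hence extends $t\cat s$. Make it a child of $t$, with $S_{t'}:=S'$ and $a_{t'}:=c_n$.

This strategy is not winning, so in some play $u:=\bigcup_nb_n\in U$. In that play, each set $B_t$ is $j_t$-positive, and $a_t\supseteq c_n$ for all $t\in\Sigma_{n+1}$. The fusion therefore forces $c_n\in\dot\cK$ for all $n$.
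\end{proof}

\begin{thm}\label{thm:step}
If $U$ is a recurrent P-point, then $\Q$ forces that $U$ generates a recurrent P-point.
\end{thm}
\begin{proof}
Let $T\in\Q$, and let $\dot e$ name an element of $\{0,1\}^\N$. For $i\in\{0,1\}$, let $\dot\cK_i$ name the family of finite sets on which $\dot e$ is constantly $i$. Consider a condition $S$ and a splitting chain $t\in S$. For each successor $s$ of $t$, decide the values of $\dot e$ along a decreasing sequence below $S[t\cat s]$, and let $e_s$ be the outcome. By Lemma~\ref{lem:fubini}(2), $S$ is ready for $\emptyset$ with respect to $\dot\cK_0$ or with respect to $\dot\cK_1$.

Since readiness passes to weaker conditions, there are $T'\le T$ and $i$ such that every $S\le T'$ is ready for $\emptyset$ with respect to $\dot\cK_i$. If such a condition forces $a\in\dot\cK_i$, then the same witnesses show that it is ready for $a$. By Lemma~\ref{lem:glue}, some extension of $T$ forces $\dot e$ to be constant on a member of $U$. Thus $U$ generates an ultrafilter. By properness, every countable subset of the original ultrafilter in the extension is contained in a countable subset of it from the ground model. The generated ultrafilter is therefore a P-point.

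Now let $\dot\mu$ name a member of $\sM_{d,r}$, and let $\dot\cK$ name $\cK(\dot\mu,U)$. Suppose that $S\Vdash a\in\dot\cK$. Take $S'\le S$, $k>r$, and $v\in U$ from Lemma~\ref{lem:interp}, and a splitting chain $t\in S'$. For each successor $s$ of $t$ in $S'$, let $\nu_s\in\sM_{d,k}$ be the measure provided by that lemma for $S'[t\cat s]$. Since $d<k$, Lemma~\ref{lem:fubini}(1) applies to these measures and gives $u\in U$ and $j$. Then $t$, $u\cap v$, and $j$ witness that $S$ is ready for $a$. By Lemmas~\ref{lem:glue} and~\ref{lem:restart}(1), it is forced that there is a set in $U$ all of whose finite subsets $a$ satisfy $\dot\mu\in O_a$.
\end{proof}

\section{Products under $\fu<\fg$}\label{sec:iter}

Let $(\bP_\alpha:\alpha\le\delta)$ be a countable support iteration of proper forcings, taken to be separative. For a $\bP_\alpha$-generic filter $G_\alpha$, let $\bP_\delta/G_\alpha:=\{p\in\bP_\delta:p\rest\alpha\in G_\alpha\}$. We use the following standard facts.
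\begin{enumerate}
\item[(F1)] (Shelah; see~\cite{Abr}.) The iteration is proper, and adds no new reals at limits of uncountable cofinality. Let $M$ be a countable elementary submodel of a large $H(\theta)$ containing the iteration and $\alpha<\beta\le\delta$. Suppose that an $M$-generic condition $q\in\bP_\alpha$ forces $\dot p\in M\cap(\bP_\beta/G_\alpha)$. Then there is an $M$-generic $q'\in\bP_\beta$ with $q'\rest\alpha=q$ that forces $\dot p\in G_\beta$.
\item[(F2)] (Blass--Shelah~\cite[Theorem~4.1]{BS}.) If $\delta$ is a limit ordinal, and a P-point generates a P-point after forcing with each $\bP_\alpha$, $\alpha<\delta$, then it does so after forcing with $\bP_\delta$.
\end{enumerate}
The next proof adapts the argument of Blass and Shelah for (F2).

\begin{lem}\label{lem:limit}
Let $\delta$ be a limit ordinal. If an ultrafilter $U$ generates a recurrent P-point after forcing with each $\bP_\alpha$, $\alpha<\delta$, then it does so after forcing with $\bP_\delta$.
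\end{lem}
\begin{proof}
By (F2), only recurrence is in question. Members of $\sM_{d,r}$ are coded by reals, so by (F1) we may assume that $\delta$ is the supremum of a sequence $0=\alpha_0<\alpha_1<\cdots$. Write $G_i$ for $G_{\alpha_i}$. In this proof, $U$ denotes the original ultrafilter of the ground model $V$.

Let $p_0\in\bP_\delta$, let $\dot\mu$ name a member of $\sM_{d,r}$, and let $\dot\cK$ be as in Lemma~\ref{lem:interp}. In $V[G_i]$, say that $p\in\bP_\delta/G_i$ \emph{allows} a set $v\sub\N$ if, for each finite $b\sub v$, some $p'\le p$ in $\bP_\delta/G_i$ forces $b\in\dot\cK$. By the truth lemma, it does not matter here whether we force over $V$ or, with the quotient, over $V[G_i]$. Lemma~\ref{lem:interp} and recurrence, both applied in $V[G_i]$, give:
\begin{itemize}
\item[$(*)$] If $p\in\bP_\delta/G_i$ forces $a\in\dot\cK$, then $p$ allows $a\cup w$ for some $w\in U$.
\end{itemize}

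Take $v_0\in U$ allowed by $p_0$, and a countable $M\prec H(\theta)$ containing all of these objects. Take $u\in U$ such that $u\sub v_0$ and $u$ is almost contained in every member of $U\cap M$. We construct $M$-generic conditions $q_i\in\bP_{\alpha_i}$ with $q_{i+1}\rest\alpha_i=q_i$, and $\bP_{\alpha_i}$-names $\dot p_i,\dot v_i$, such that $q_i$ forces the following:
\begin{enumerate}
\item $\dot p_i\in M\cap(\bP_\delta/G_i)$, and $\dot p_i\le\dot p_{i-1}$ if $i>0$;
\item $\dot p_i$ forces $u\cap[0,i)\in\dot\cK$;
\item $u\sub\dot v_i\in U\cap M$, and $\dot p_i$ allows $\dot v_i$.
\end{enumerate}

The case $i=0$ is given. For the next step, work in $V[G_i]$ with $q_i\in G_i$, and let $p,v$ be the values of $\dot p_i,\dot v_i$. For each $n$, take $p^n\le p$ in $\bP_\delta/G_i$ forcing $v\cap[0,n)\in\dot\cK$. By $(*)$ for $i+1$, we can strengthen $p^n\rest\alpha_{i+1}$ within $\bP_{\alpha_{i+1}}/G_i$ and find $w_n\in U$ such that $p^n\rest\alpha_{i+1}$ forces, over $V[G_i]$, that $p^n$ allows $(v\cap[0,n))\cup w_n$ in $V[G_{i+1}]$.

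There is $w\in U$ such that $w\setminus[0,n)\sub w_n$ for infinitely many $n$. Indeed, take $w'\in U$ almost contained in every $w_n$, and $0=n_0<n_1<\cdots$ with $w'\setminus[0,n_{l+1})\sub w_{n_l}$. Some $w\sub w'$ in $U$ misses the intervals $[n_l,n_{l+1})$ for all even $l$ or for all odd $l$, and this set is as required.

By elementarity, the sequence $(p^n,w_n)_n$ and the set $w$ can be chosen in $M[G_i]$. Since $q_i$ is $M$-generic, the set $w$ and all $p^n$ and $w_n$ belong to $M$. In particular, $u$ is almost contained in $w$. Take $n>i$ with $u\setminus[0,n)\sub w\setminus[0,n)\sub w_n$, and put
\[
p_{i+1}:=p^n,\qquad v_{i+1}:=(v\cap[0,n))\cup w_n.
\]
Then $u\sub v_{i+1}\in U\cap M$, and $p_{i+1}$ forces $u\cap[0,i+1)\in\dot\cK$. Back in $V$, take $\bP_{\alpha_i}$-names for these objects. By (F1), there is an $M$-generic $q_{i+1}$ with $q_{i+1}\rest\alpha_i=q_i$ that forces $\dot p_{i+1}\rest\alpha_{i+1}\in G_{i+1}$. It forces (1)--(3) for $i+1$.

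Let $q:=\bigcup_iq_i\in\bP_\delta$. By (1), $q$ forces $\dot p_i\rest\alpha_m\in G_m$ for all $m\ge i$. If $q'\le q$ decides that $\dot p_i=p$, then by separativity $q'\rest\alpha_m\le p\rest\alpha_m$ for all $m\ge i$, and so $q'\le p$. Thus $q$ forces every $\dot p_i$ into $G_\delta$. In particular $q\le p_0$, and by (2) it forces all finite subsets of $u$ into $\dot\cK$. Apply Lemma~\ref{lem:restart}(1).
\end{proof}

For the model we need one more standard fact~\cite{Abr,Blass89,BS}.
\begin{enumerate}
\item[(F3)] Assume GCH. A countable support iteration of length $\omega_2$ of proper forcings of size at most continuum preserves cardinals and forces $\fc\le\aleph_2$. In the final model, every set of $\aleph_1$ reals is contained in an intermediate model. For any $\aleph_1$ groupwise dense families there is $\alpha<\omega_2$ such that their intersections with $V[G_\alpha]$ belong to $V[G_\alpha]$ and are groupwise dense there.
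\end{enumerate}

\begin{thm}\label{thm:model}
Assume GCH. The countable support iteration of $\Q$ of length $\omega_2$ forces
\[
\aleph_1=\fu<\fg=\fd=\cov(\cT)=\fc=\aleph_2.
\]
\end{thm}
\begin{proof}
Let $U$ be a selective ultrafilter in the ground model. By Proposition~\ref{prop:sel}, Theorem~\ref{thm:step}, and Lemma~\ref{lem:limit}, it generates a recurrent P-point in $V[G_\alpha]$ for every $\alpha\le\omega_2$. Hence $\fu=\aleph_1$.

Given $\aleph_1$ groupwise dense families, take $\alpha$ as in (F3). By Lemma~\ref{lem:basic}(3), the set of lengths added at stage $\alpha$ belongs to all of them. Since $\fg\le\fd\le\fc\le\aleph_2$, we have $\fg=\fd=\fc=\aleph_2$.

Finally, consider a thick set $K$ and $\aleph_1$ thin sets. Take $\alpha<\omega_2$ such that $V[G_\alpha]$ contains codes for the thin sets, and a $j$-tree $P$ whose branches lie in $K$. Supports are countable, so every condition in $\bP_{\omega_2}/G_\alpha$ has an extension with value $T_P$ at some coordinate $\beta\ge\alpha$. By genericity, there is $\beta\ge\alpha$ such that $T_P$ is in the generic filter of stage $\beta$. By Lemma~\ref{lem:basic}(2), the point added at that stage is in $K$ and avoids the given thin sets. Thus $\cov(\cT)=\aleph_2$.
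\end{proof}

We can now state the extension of the Szewczak--Tsaban theorem. Its first two cases are the earlier results.

\begin{thm}\label{thm:main}
There are two Menger real sets whose product is not Menger, provided that one of the following holds:
\begin{enumerate}
\item $\fd\le\fr$;
\item $\addM<\fd$;
\item $\fd=\cov(\cT)=\fc$ for some gauge $\cT$.
\end{enumerate}
In case \textup{(3)}, the sets can be taken to be Menger in all finite powers. This case is consistent with $\fu<\fg$, and hence with the failure of both \textup{(1)} and \textup{(2)}.
\end{thm}
\begin{proof}
Case (1) is \cite[Theorems~3.2 and~3.3]{ST}, and case (2) is \cite[Theorem~2.14]{SZT}. For the rest, use Theorems~\ref{thm:sets} and~\ref{thm:model}. In the model of Theorem~\ref{thm:model}, we have $\fr\le\fu<\fd$ and $\fd=\fg\le\addM$~\cite{Z05}.
\end{proof}

A space is \emph{Scheepers} if the finite selections in the definition of Menger's property can be made so that each finite subset of the space is covered by the sets selected from a single cover.

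\begin{cor}
The productivity of Menger's property is independent of $\mathrm{ZFC}+(\fu<\fg)$. Moreover, it is consistent that every Menger real set is Scheepers, and yet some Menger real set has a non-Menger square.
\end{cor}
\begin{proof}
Productivity holds in the Miller model~\cite{Z18} and fails in the model of Theorem~\ref{thm:model}. Both models satisfy $\fu<\fg$, which implies that every Menger real set is Scheepers~\cite{Z05}. The topological sum of the sets $X$ and $Y$ of Theorem~\ref{thm:sets} is a Menger real set whose square contains a closed copy of $X\times Y$.
\end{proof}

\section{Comments and open problems}

\subsection{Function spaces}
Let $\mathrm C_{\mathrm p}(X)$ be the space of continuous real-valued functions on a real set $X$, with the topology of pointwise convergence. Arhangel'ski\u{\i} proved that it has countable fan tightness if and only if all finite powers of $X$ are Menger~\cite{Arh}. The product $\mathrm C_{\mathrm p}(X)\times\mathrm C_{\mathrm p}(Y)$ is the function space of the topological sum of $X$ and $Y$. By Theorem~\ref{thm:main}, it is thus consistent with $\fu<\fg$ that two such function spaces have countable fan tightness while their product does not.

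\subsection{The role of recurrence}
For suitably definable proper forcings, Zapletal related the preservation of all P-points to the weak Laver property~\cite{Zap}. That property is not available here: if $a$ is infinite and $|S_k|\le2^k$, then the set $\{x\in\A:x(k)\in S_k\text{ for all }k\in a\}$ is thin, and the generic point avoids it. Preservation of selective ultrafilters by tree forcings has also been studied, most recently by Mej\'{\i}a and Ramos-Garc\'{\i}a~\cite{MR}. However, an ultrafilter generated by ground model sets is not selective once an unbounded real has been added, and increasing $\fg$ requires unbounded reals. Recurrence is a consequence of selectivity that survives our iteration and suffices to preserve the ultrafilter at the next step.

\subsection{The remaining cases}
The proof of Theorem~\ref{thm:sets} uses an enumeration of length $\fc$. When $\fc\le\aleph_2$, cases (1) and (3) of Theorem~\ref{thm:main} combine into the single inequality $\fd\le\max\{\fr,\cov(\cT)\}$. We do not know whether this inequality suffices in general.

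\begin{prob}
Assume that $\fd\le\cov(\cT)$ for some gauge $\cT$. Are there two Menger real sets whose product is not Menger?
\end{prob}

We have shown that $\fu<\fg$ is not sufficient for productivity. We do not know whether it is necessary.

\begin{prob}
Does the productivity of Menger's property imply $\fu<\fg$?
\end{prob}

\end{document}
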